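\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbT}{\mathbb T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\dist}{\mathrm{dist}}

\numberwithin{equation}{section}

\begin{document}

\title[Rigidity of Poisson actions]{Rigidity of compact group actions on Poisson manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53D17, 57S15, 58D05}
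\keywords{Poisson manifolds; Rigidity; Normal forms; Compact group actions}

\begin{abstract}
We prove that two close actions of a compact connected Lie group on a closed manifold are conjugate inside the closure of the group which they generate. In particular, Poisson actions of compact connected groups on closed Poisson manifolds are rigid. This fails for every disconnected compact Lie group. As consequences, for connected groups a local Poisson isomorphism which is equivariant to first order can be made equivariant, and every germ of a Poisson structure has a maximal compact connected group of symmetries, unique up to conjugation.
\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to decide whether the rigidity theorem of Palais \cite{palais} holds in Poisson geometry. That theorem says that two sufficiently close actions $\rho_0,\rho_1$ of a compact Lie group $G$ on a closed manifold $M$ are conjugate: there is a diffeomorphism $\Phi$ such that
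\begin{equation}\label{eqn:conj}
\rho_1(g)\circ\Phi=\Phi\circ\rho_0(g)\qquad\text{for all } g\in G .
\end{equation}
Suppose that both are \emph{Poisson actions}, i.e. that they preserve a given Poisson structure $\Pi$ on $M$. The problem is whether $\Phi$ can be chosen to preserve $\Pi$ as well. All manifolds, maps and actions in this paper are of class $C^\infty$.

When $\Pi$ is symplectic, Moser's path method gives a positive answer (see \cite{mmz}). For general $\Pi$ the problem goes back to Ginzburg \cite{ginzburg}, who proved rigidity by deformations: the answer is positive if $\rho_0$ and $\rho_1$ are joined by a smooth path of Poisson actions. Miranda, Monnier and Zung \cite{mmz} used the Nash--Moser method to prove rigidity when both actions are Hamiltonian and $G$ is semisimple; see \cite{esposito} for an extension to infinitesimal momentum maps. The local counterpart of the problem is to make normal forms equivariant. Miranda and Zung \cite{mz} did this for Weinstein's splitting theorem \cite{weinstein} under a tameness condition, which was later removed by Frejlich and M\u{a}rcu\c{t} \cite{fm}. The obstacle in the general case is pointed out in \cite{ginzburg,mmz}. The linearized problem is solved by averaging, but the space of Poisson vector fields is not known to admit smoothing operators, so the Nash--Moser theorem cannot be applied.

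We will avoid this obstacle by using neither vector fields nor smoothing operators on $M$. Our only operations are composition and inversion of diffeomorphisms, and these preserve every geometric structure. The key observation is that the average of a smooth family of small diffeomorphisms, parametrized by a \emph{connected} group, can be imitated by a product of members of the family and their inverses. Apart from quadratic terms, the error decays faster than any power of the number of factors. On the other hand, all the $C^k$ norms of the product grow only linearly with that number. So the length of the product can take the place of the smoothing parameter in a fast convergence method.

Our main result is the following.

\begin{thm}\label{thm:main}
Let $G$ be a compact Lie group, and put $r=20(\dim G+1)$.

a) Assume that $G$ is connected, and let $\rho_0$ be a Poisson action of $G$ on a closed Poisson manifold $(M,\Pi)$. Then every Poisson action $\rho_1$ which is sufficiently $C^r$-close to $\rho_0$ is conjugate to $\rho_0$ by a Poisson diffeomorphism, which is smoothly isotopic to the identity through Poisson diffeomorphisms.

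b) Assume that $G$ is not connected. Then there is a closed Poisson manifold with Poisson actions $\rho_0,\rho_1,\rho_2,\dots$ of $G$ such that $\rho_n\to\rho_0$ in the $C^\infty$ topology, but no $\rho_n$ with $n\geq1$ is conjugate to $\rho_0$ by a Poisson diffeomorphism.
\end{thm}

Part a) is a special case of a theorem in which no structure is mentioned.

\begin{thm}\label{thm:universal}
Let $\rho_0$ be an action of a compact connected Lie group $G$ on a closed manifold $M$, and let $r$ be as above. If an action $\rho_1$ is sufficiently $C^r$-close to $\rho_0$, then \eqref{eqn:conj} has a solution $\Phi$ in the $C^\infty$-closure of the subgroup of $\Diff(M)$ generated by $\rho_0(G)$ and $\rho_1(G)$. Moreover, $\Phi$ is smoothly isotopic to the identity inside this closure.
\end{thm}

\begin{remark}
i) Thus Palais' theorem holds, for connected groups and in the $C^r$ topology, inside every closed subgroup of $\Diff(M)$. One and the same $\Phi$ preserves all the tensor fields, Jacobi or Dirac structures, foliations and closed subsets which are invariant under both actions. The required closeness does not depend on these structures. \\
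ii) If both actions in Theorem \ref{thm:main}\,a) have equivariant momentum maps $\mu_0,\mu_1$, then the components of $\mu_1\circ\Phi-\mu_0$ are Casimir functions, so those corresponding to $[\fg,\fg]$ vanish. For semisimple $G$ we recover the rigidity of momentum maps proved in \cite{mmz}. \\
iii) For disconnected $G$ the conclusion still holds if, for one element $g$ in each component, $\rho_0(g)$ and $\rho_1(g)$ are joined by a small path of Poisson diffeomorphisms (Theorem \ref{thm:precise}). \\
iv) We have not optimized $r$, and we do not know whether one can take $r=1$, as in Palais' theorem.
\end{remark}

Section 2 is devoted to averaging by products. Theorem \ref{thm:universal} is proved in Section 3. In Section 4 we deduce a general equivariant normal form theorem (Corollary \ref{cor:normalform}). In Section 5 we show that every germ of a Poisson structure, or of any other structure as above, has a compact connected group of symmetries which contains all the others up to conjugation (Theorem \ref{thm:maximal}). The examples for Theorem \ref{thm:main}\,b) are constructed in the appendix.

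\section{Averaging by products of diffeomorphisms}

Let $G$ be a compact Lie group of dimension $d$, with its Haar probability measure, and put $D=d+1$. Fix an action $\rho_0$ of $G$ on a closed manifold $M$, and write $g$ for $\rho_0(g)$. By the Mostow--Palais theorem \cite{bredon}, we may regard $M$ as an invariant submanifold of an orthogonal representation $V$ of $G$.

A \emph{family} over a compact manifold with corners $P$ is a smooth map $f:P\times M\to M$ such that each $f(p)$ is a diffeomorphism. Families are composed and inverted for each value of the parameter. An \emph{isotopy} over $P$ is a family $\gamma$ over $P\times[0,1]$ with $\gamma(p,0)=\id$. We measure a family by its displacement $u_f:P\times M\to V$:
$$u_f(p,x)=f(p)(x)-x,\qquad |f|_k=\|u_f\|_k ,$$
where $\|\cdot\|_k$ is the $C^k$ norm on $P\times M$. Derivatives with respect to the parameters are included. We put ${}^gf=gfg^{-1}$. Its displacement is $g\cdot u_f$, where $(g\cdot u)(x)=g\,u(g^{-1}x)$. As a family over $G\times P$, it satisfies $|{}^gf|_k\leq C_k|f|_k$.

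Only finitely many parameter spaces occur in our estimates. The letters $C,C_k$ denote large constants and $\theta$ a small positive constant, which depend only on the data fixed above and, for $C_k$, on $k$. We will use the classical interpolation, composition and inversion inequalities (see \cite[Part II, \S2]{hamilton} and \cite[Appendix A]{hormander}):
\begin{gather}
\|u\|_j\leq C_k\|u\|_0^{1-j/k}\|u\|_k^{j/k}\qquad(0\leq j\leq k),\label{eqn:interp}\\
\|u\circ f\|_k\leq C_k\bigl(\|u\|_k+\|u\|_1|f|_k\bigr),\qquad |f^{-1}|_k\leq C_k|f|_k .\label{eqn:comp}
\end{gather}
Here $(u\circ f)(p,x)=u(p,f(p)(x))$. The inequalities \eqref{eqn:comp} hold when $|f|_1\leq\theta_0$, where $\theta_0>0$ does not depend on $k$.

\begin{lemma}\label{lemma:product}
Let $f_1,\dots,f_m$ be families over $P$ with $\eta=\sum|f_i|_1\leq\theta$, and let $f=f_m^{e_m}\cdots f_1^{e_1}$, where $e_i=\pm1$. Then, with constants independent of $m$,
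$$|f|_k\leq C_k\sum_i|f_i|_k\quad(k\geq0),\qquad \Bigl\|u_f-\sum_ie_iu_{f_i}\Bigr\|_0\leq C\eta^2 .$$
\end{lemma}

\begin{proof}
We have $u_{f_i^{-1}}=-u_{f_i}\circ f_i^{-1}$, which differs from $-u_{f_i}$ by at most $C|f_i|_1^2$. Together with \eqref{eqn:comp}, this reduces the lemma to the case where all $e_i=1$. For $F_j=f_j\cdots f_1$ we have
\begin{equation}\label{eqn:rec}
u_{F_j}=u_{F_{j-1}}+u_{f_j}\circ F_{j-1},
\end{equation}
which gives the first inequality for $k=0$. For $k\geq 1$, as long as $|F_{j-1}|_1\leq\theta_0$, it gives
$$|F_j|_k\leq(1+C_k|f_j|_1)|F_{j-1}|_k+C_k|f_j|_k ,$$
and hence $|F_j|_k\leq C_ke^{C_k\eta}\sum_{i\leq j}|f_i|_k$. If $\theta$ is small, the case $k=1$ shows inductively that $|F_j|_1\leq\theta_0$ for all $j$. This proves the first inequality. The second one follows from \eqref{eqn:rec}, because $\|u_{f_j}\circ F_{j-1}-u_{f_j}\|_0\leq C|f_j|_1\,\eta$.
\end{proof}

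Lemma \ref{lemma:product} says that products realize integral linear combinations of displacements, up to quadratic terms and without loss of derivatives. The same principle underlies the commutator arguments of Zassenhaus and Ghys \cite{ghys}. To average we need real coefficients, and the next construction provides them. Fix a smooth function $\kappa:\bbR\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

\begin{defn}
Let $\gamma$ be an isotopy over $P$ and $N\geq 1$ an integer. The \emph{straightening} of $\gamma$ is
$$R_N\gamma(p,t)=\prod_{j=0}^{N-1}\gamma\Bigl(p,\kappa\Bigl(\frac{j+t}{N}\Bigr)\Bigr)\,\gamma\Bigl(p,\kappa\Bigl(\frac jN\Bigr)\Bigr)^{-1},\qquad t\in[0,1],$$
where $j$ increases from right to left.
\end{defn}

For $t=0$ every factor is the identity, and for $t=1$ the product telescopes. So $R_N\gamma$ is an isotopy with the same end point as $\gamma$.

Given $\gamma$ and $N$, we will write $u\approx v$ if
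\begin{equation}\label{eqn:approx}
\|u-v\|_0\leq C_k\bigl(N^{2D}|\gamma|_1^2+N^{D-k}|\gamma|_k\bigr)\qquad\text{for all }k\geq2 .
\end{equation}
We also recall that Riemann sums of compactly supported smooth functions converge rapidly. If $v:\bbR^m\to V$ is smooth and supported in $[-1,1]^m$, then for all $\tau\in\bbR^m$ and $k\geq1$,
\begin{equation}\label{eqn:riemann}
\Bigl|N^{-m}\sum_{j\in\bbZ^m}v\Bigl(\frac{j+\tau}N\Bigr)-\int v\Bigr|\leq C_kN^{-k}\|v\|_k .
\end{equation}
This is the Euler--Maclaurin formula, applied to one variable at a time.

\begin{lemma}\label{lemma:straight}
If $N|\gamma|_1\leq\theta$, then $|R_N\gamma|_k\leq C_kN|\gamma|_k$ for $k\geq 0$, and for $k\geq2$
$$\|u_{R_N\gamma}(p,t)-t\,u_\gamma(p,1)\|_0\leq CN^2|\gamma|_1^2+C_kN^{1-k}|\gamma|_k .$$
\end{lemma}

\begin{proof}
Each of the $2N$ reparametrizations of $\gamma$ in the product has $k$-th norm at most $C_k|\gamma|_k$, uniformly in $j$ and $N$. So Lemma \ref{lemma:product} gives the first inequality. Fix $p$ and $x$, and put $v(\tau)=u_\gamma(p,\kappa(\tau),x)$. Then $v(0)=0$, and $v'$ is supported in $[0,1]$. By Lemma \ref{lemma:product}, up to an error $CN^2|\gamma|_1^2$, the displacement of $R_N\gamma(p,t)$ at $x$ is
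$$\sum_{j=0}^{N-1}\Bigl(v\Bigl(\frac{j+t}N\Bigr)-v\Bigl(\frac jN\Bigr)\Bigr)=\int_0^t\frac1N\sum_{j\in\bbZ}v'\Bigl(\frac{j+\tau}N\Bigr)\,d\tau .$$
By \eqref{eqn:riemann}, the integrand differs from $\int v'=v(1)$ by at most $C_kN^{1-k}|\gamma|_k$.
\end{proof}

Cover $G$ by the interiors of finitely many small closed coordinate cubes, and take a subordinate partition of unity. This gives a finite disjoint union $Q$ of copies of $[-1,1]^d$, a map $q:Q\to G$ which is a chart on each of them, and a smooth function $w:Q\to[0,1]$ supported in the interior of $Q$, such that
$$\int_Gv(g)\,dg=\int_Qw(z)\,v(q(z))\,dz$$
for all continuous $v$. (If $d=0$, the cubes are points.)

\begin{defn}
The \emph{multiplicative average} of an isotopy $\gamma$ over $Q$ is the isotopy
$$A_N\gamma(t)=\prod_{z}R_N\gamma\bigl(z,\,tN^{-d}w(z)\bigr).$$
Here $z$ runs, in any fixed order, over the points of $Q$ whose coordinates belong to $N^{-1}\bbZ$.
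\end{defn}

\begin{prop}\label{prop:average}
If $N^D|\gamma|_1\leq\theta$, then $|A_N\gamma|_k\leq C_kN^D|\gamma|_k$ for $k\geq0$, and
$$u_{A_N\gamma}(t)\approx t\int_Qw(z)\,u_\gamma(z,1)\,dz .$$
The same holds if $\gamma$ depends on an additional parameter in $G$.
\end{prop}

\begin{proof}
There are at most $CN^d$ factors, and each has $k$-th norm at most $C_kN|\gamma|_k$. So Lemmas \ref{lemma:product} and \ref{lemma:straight} give the first inequality, and also
$$u_{A_N\gamma}(t)\approx tN^{-d}\sum_zw(z)\,u_\gamma(z,1).$$
It remains to apply \eqref{eqn:riemann} on each cube.
\end{proof}

For real $N\geq1$ we define $R_N$ and $A_N$ using the integer part of $N$. This only changes the constants.

\section{Proof of the rigidity theorem}

We will prove a more precise form of Theorem \ref{thm:universal}, which allows disconnected groups and can be localized.

\begin{defn}
A pseudogroup $\cP$ of local diffeomorphisms is \emph{closed} if it contains every open embedding of an open set $U$ which is a limit, in the $C^\infty$ topology on compact subsets, of elements of $\cP$ defined on $U$. A family $f$ \emph{belongs to $\cP$ on $U$} if all the restrictions $f(p)|_U$ are in $\cP$.
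\end{defn}

For example, the local diffeomorphisms which preserve a Poisson structure, or any collection of tensor fields, form a closed pseudogroup. We allow $\cP$ to be defined only on an open part of $M$. For an open set $U\subset M$ and $a\geq0$, put $U_a=\{x\in M:\dist(x,M\setminus U)>a\}$, the distance being that of $V$.

\begin{thm}\label{thm:precise}
Let $G$, $M$, $\rho_0$ be as in Section 2, and $r=20D$. Choose an element $g_i$ in each component of $G$ other than the identity component. For every $\eta>0$ there is $\varepsilon>0$ with the following property. Let $\rho_1$ be an action of $G$, put $c(g)=\rho_1(g)g^{-1}$, and let $\alpha_i$ be isotopies with $\alpha_i(1)=c(g_i)$. If $|c|_r\leq\varepsilon$ and $|\alpha_i|_r\leq\varepsilon$, then there is an isotopy $\Phi$ with $|\Phi|_1\leq\eta$ such that $\Phi(1)$ satisfies \eqref{eqn:conj}. Moreover:

a) $\Phi$ takes values in every closed subgroup of $\Diff(M)$ which is normalized by $\rho_0(G)$ and contains the values of $c$ and of the $\alpha_i$.

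b) If $\rho_0$, $c$ and the $\alpha_i$ belong to a closed pseudogroup $\cP$ on a $\rho_0$-invariant open set $U$, then $\Phi$ belongs to $\cP$ on $U_\eta$.
\end{thm}

If $G$ is connected there are no $\alpha_i$, and a) gives Theorem \ref{thm:universal}. Theorem \ref{thm:main}\,a) follows, because the Poisson diffeomorphisms form a closed subgroup of $\Diff(M)$.

We begin with a convergence lemma, which will be used again in Section 5. In the first step of the proof we join all the $c(g)$ to the identity. In the second step we conjugate $\rho_1$ by the multiplicative average of these paths. The theorem is then obtained by iteration.

\subsection{Preliminaries: a fast convergence lemma} \hfill

The following lemma is of the usual Nash--Moser type \cite{hamilton,conn}. The family $s_n$ is the unknown, and $\delta_n$ is the error. What matters is that the power of $N_n$ in \eqref{eqn:high} does not depend on $k$.

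\begin{lemma}\label{lemma:convergence}
Put $N_n=N_0^{(3/2)^n}$. Consider a recursive construction of families $s_n$ and $\delta_n$ with the following properties. If $|s_n|_2\leq\theta$, then $|\delta_n|_k\leq C_k|s_n|_k$ for all $k$. If in addition $N_n^D|\delta_n|_1\leq\theta$, then $s_{n+1}$ and $\delta_{n+1}$ are defined, and for $k\geq2$
\begin{gather}
|s_{n+1}|_k\leq C_kN_n^D|s_n|_k,\qquad \|u_{s_{n+1}}-u_{s_n}\|_0\leq CN_n^D|\delta_n|_0,\label{eqn:high}\\
|\delta_{n+1}|_0\leq C_k\bigl(N_n^{2D}|\delta_n|_1^2+N_n^{D-k}|\delta_n|_k\bigr).\label{eqn:low}
\end{gather}
Given $\eta>0$, there are $N_0$ and $\varepsilon>0$, depending only on $\eta$ and on the constants, such that the following holds whenever $|s_0|_r\leq\varepsilon$. The construction is defined for all $n$, we have
$$|s_n|_2\leq\eta,\qquad \sum_nN_n^D|\delta_n|_1\leq\eta,\qquad |\delta_n|_k=O(N_n^{-a})\ \text{ for all }k,a,$$
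and $s_n$ converges in the $C^\infty$ topology.
\end{lemma}

\begin{proof}
We take $N_0$ large and then $\varepsilon$ small, and prove by induction that
\begin{equation}\label{eqn:induction}
|s_n|_r\leq N_n^{3D},\qquad |\delta_n|_0\leq N_n^{-10D},\qquad |s_n|_2\leq\varepsilon+\sum_{j<n}N_j^{-D}.
\end{equation}
This holds for $n=0$, and the last bound is at most $\min(\theta,\eta)$. Assume \eqref{eqn:induction} and write $N=N_n$. By \eqref{eqn:interp},
$$|\delta_n|_1\leq CN^{-10D+13D/r}\leq CN^{-9D}.$$
So the next step is defined, and we get
\begin{gather*}
|s_{n+1}|_r\leq CN^{4D}\leq N_{n+1}^{3D},\\
|\delta_{n+1}|_0\leq C\bigl(N^{2D-18D}+N^{D-20D+3D}\bigr)\leq N^{-15D}=N_{n+1}^{-10D}.
\end{gather*}
The difference $u_{s_{n+1}}-u_{s_n}$ has $C^0$ norm at most $CN^{-9D}$ and $C^r$ norm at most $CN^{4D}$. Hence its $C^2$ norm is at most $CN^{-9D+26D/r}\leq N^{-D}$. This completes the induction, and also shows that $\sum N_n^D|\delta_n|_1\leq C\sum N_n^{-8D}\leq\eta$.

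Now fix any $k\geq 2$. By \eqref{eqn:high}, the ratio $|s_n|_k/N_n^{3D}$ is multiplied at each step by at most $C_kN_n^{-D/2}$, so it is bounded. Thus $|s_n|_k$ and $|\delta_n|_k$ are $O(N_n^{3D})$ for every $k$. Suppose that $|\delta_n|_0=O(N_n^{-a})$ for some $a\geq10D$. Using \eqref{eqn:interp} and \eqref{eqn:low} with large $k$, we obtain $|\delta_n|_1=O(N_n^{-a+D/2})$ and
$$|\delta_{n+1}|_0=O(N_n^{3D-2a})=O(N_{n+1}^{-17a/15}).$$
Hence $|\delta_n|_0=O(N_n^{-a})$ for every $a$. By \eqref{eqn:high} and interpolation, the same is true of $|\delta_n|_k$ and of $\|u_{s_{n+1}}-u_{s_n}\|_k$ for every $k$.
\end{proof}

\subsection{First step: joining the cocycle to the identity} \hfill

We say that an isotopy $\gamma$ over $Q$ \emph{represents} an action $\rho$ if
$$\gamma(z,1)=\rho(q(z))\,q(z)^{-1}\qquad\text{for all }z\in Q .$$
Put $g_0=e$ and $\alpha_0=\id$. Since cubes are contractible, we can fix a smooth homotopy $q_t:Q\to G$ such that $q_1=q$ and $q_0$ maps each cube to one of the points $g_i$. On a cube where $q_0=g_i$, put
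$$\gamma_0(z,t)=c(q_t(z))\,c(g_i)^{-1}\,\alpha_i(t).$$
This is an isotopy which represents $\rho_1$, and $|\gamma_0|_r\leq C\varepsilon$ by Lemma \ref{lemma:product}.

\subsection{Second step: conjugating by the multiplicative average} \hfill

\begin{lemma}\label{lemma:step}
Let $\gamma$ represent an action $\rho$, and assume that $N^D|\gamma|_1\leq\theta$. Put
$$\phi=A_N\gamma,\qquad \gamma'(z,t)=\phi(t)^{-1}\circ R_N\gamma(z,t)\circ{}^{q(z)}\phi(t).$$
Then $\gamma'$ represents the action $\phi(1)^{-1}\rho\,\phi(1)$. Moreover, $|\gamma'|_k\leq C_kN^D|\gamma|_k$ for $k\geq0$, and $u_{\gamma'}\approx0$.
\end{lemma}

\begin{proof}
The first assertion holds because $R_N\gamma(z,1)=\gamma(z,1)$. The second one follows from Lemmas \ref{lemma:product} and \ref{lemma:straight} and Proposition \ref{prop:average}.

For the third, put $c_\rho(g)=\rho(g)g^{-1}$, let $u(g)$ be its displacement, and let $\bar u=\int_Gu(h)\,dh$. Since the cubes form an atlas of $G$, we have $|c_\rho|_1\leq C|\gamma|_1$. Since $\rho$ is an action, $c_\rho(gh)=c_\rho(g)\circ{}^gc_\rho(h)$. By Lemma \ref{lemma:product} this gives $u(gh)\approx u(g)+g\cdot u(h)$. Integrating with respect to $h$, we get
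$$\bar u\approx u(g)+g\cdot\bar u .$$
On the other hand, $u_\phi(t)\approx t\bar u$ by Proposition \ref{prop:average}, and $u_{R_N\gamma}(z,t)\approx t\,u(q(z))$ by Lemma \ref{lemma:straight}. Hence, by Lemma \ref{lemma:product} again,
$$u_{\gamma'}(z,t)\approx t\bigl(-\bar u+u(q(z))+q(z)\cdot\bar u\bigr)\approx0 .$$
This proves the lemma.
\end{proof}

\subsection{End of the proof} \hfill

Starting from $\gamma_0$, apply Lemma \ref{lemma:step} repeatedly with $N=N_n$. We obtain isotopies $\phi_n=A_{N_n}\gamma_n$ and $\gamma_{n+1}=\gamma_n'$. Lemma \ref{lemma:convergence} applies with $s_n=\delta_n=\gamma_n$. Since $|\phi_n|_k\leq C_kN_n^D|\gamma_n|_k$, the series $\sum|\phi_n|_k$ converges for every $k$, and its sum for $k=1$ can be made as small as we wish.

By Lemma \ref{lemma:product}, the isotopies $\Phi_n=\phi_0\phi_1\cdots\phi_{n-1}$ are bounded in every $C^k$ norm and uniformly $C^1$-close to the identity. Also $\|u_{\Phi_{n+1}}-u_{\Phi_n}\|_0\leq C|\phi_n|_0$. By interpolation, $\Phi_n$ converges in $C^\infty([0,1]\times M,M)$. The limit $\Phi$ is $C^1$-close to the identity, so it is an isotopy. Finally, $\gamma_n$ represents $\Phi_n(1)^{-1}\rho_1\Phi_n(1)$ and tends to the identity. Hence $\Phi(1)^{-1}\rho_1\Phi(1)=\rho_0$.

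Each $\Phi_n(t)$ is obtained from values of $c$ and of the $\alpha_i$ by finitely many compositions, inversions and conjugations by $\rho_0(G)$. This proves a).

To prove b), suppose that $f_1,\dots,f_m$ belong to $\cP$ on $U_a$. Then so do the ${}^gf_i$, because $U_a$ is invariant. Moreover, $f_m^{\pm1}\cdots f_1^{\pm1}$ belongs to $\cP$ on $U_{a+b}$, where $b=\sum|f_i|_0$, because $f_i^{\pm1}$ moves points by at most $|f_i|_0$. It follows by induction that all the $\gamma_n$, $\phi_n$ and $\Phi_n$ belong to $\cP$ on $U_a$, with $a=C\varepsilon+C\sum N_n^D|\gamma_n|_0$. We can arrange that $a\leq\eta$, and b) follows since $\cP$ is closed. Theorem \ref{thm:precise} is proved. \hfill\qed

\section{Equivariant normal forms}

In this section $M$ need not be compact. Let $S\subset M$ be a compact submanifold without boundary, for instance a point. We say that a germ of a diffeomorphism along $S$ is \emph{tangent to the identity} if it fixes $S$ pointwise and induces the identity on the normal bundle of $S$.

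\begin{thm}\label{thm:local}
Let $\cP$ be a closed pseudogroup on $M$ and $G$ a compact connected Lie group. Let $\rho_0,\rho_1$ be actions of $G$ on neighborhoods of $S$, by elements of $\cP$, which preserve $S$ and induce the same action on its normal bundle. Then there is an isotopy $\Phi(t)\in\cP$, defined near $S$ and tangent to the identity for all $t$, such that $\Phi(1)$ satisfies \eqref{eqn:conj} near $S$.
\end{thm}

\begin{proof}
Let $E$ be the normal bundle of $S$, with an invariant fiber metric. Using equivariant tubular neighborhoods \cite{bredon} for both actions, we may assume that $\rho_0$ is the linear action on $E$ and that $\rho_1=\psi\rho_0\psi^{-1}$ near $S$, where $\psi$ is tangent to the identity. Of course, $\psi$ need not belong to $\cP$. The action $\rho_0$ extends to the fiberwise one-point compactification $\hat E$ of $E$, which is a closed manifold.

Let $m_\lambda$ be the multiplication by $\lambda>0$ in $E$. It commutes with $\rho_0$. By Taylor's formula, $m_\lambda^{-1}\psi m_\lambda$ tends to the identity as $\lambda\to0$, in the $C^\infty$ topology on $\{|v|\leq4\}$. Using a fixed cut-off function and the exponential map of a metric, we obtain diffeomorphisms $\psi_\lambda$ of $\hat E$ which agree with $m_\lambda^{-1}\psi m_\lambda$ on $\{|v|\leq3\}$ and still tend to the identity. So the actions $\psi_\lambda\rho_0\psi_\lambda^{-1}$ tend to $\rho_0$. For small $\lambda$ they agree with $m_\lambda^{-1}\rho_1m_\lambda$ on $U=\{|v|<2\}$.

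Choose $\eta$ such that $S\subset U_\eta$, and apply Theorem \ref{thm:precise} on $\hat E$, for small $\lambda$, with the pseudogroup $m_\lambda^{-1}\cP m_\lambda$. This is legitimate because $\varepsilon$ does not depend on the pseudogroup. By b), the resulting isotopy belongs to $m_\lambda^{-1}\cP m_\lambda$ near $S$. By a), it is tangent to the identity. Its conjugate by $m_\lambda$ is the required $\Phi$.
\end{proof}

\begin{cor}\label{cor:normalform}
Let a compact connected Lie group $G$ act by Poisson diffeomorphisms on $(M_0,\Pi_0)$ and $(M_1,\Pi_1)$, preserving compact submanifolds $S_0$ and $S_1$. Let $\psi:(M_0,S_0)\to(M_1,S_1)$ be a germ of a Poisson diffeomorphism which induces an equivariant map of the normal bundles. Then there is a germ of a $G$-equivariant Poisson diffeomorphism which induces the same map.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:local} to the action on $M_0$ and the pull-back by $\psi$ of the action on $M_1$, and take $\psi\circ\Phi(1)$.
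\end{proof}

So a normal form holds equivariantly as soon as the normalizing map is equivariant to first order, no matter how that map was constructed. The same proof applies to Poisson structures with additional data, such as a Hamiltonian function or a second Poisson structure.

\begin{example}
Let $G$ be compact and connected, and let it act on $(M,\Pi)$ by Poisson diffeomorphisms which fix a point $x_0$. Let $\Sigma$ be the local symplectic leaf through $x_0$, and $W$ an invariant transversal with its transverse Poisson structure. Weinstein's theorem \cite{weinstein,dufourzung} gives a germ of a Poisson diffeomorphism $\Sigma\times W\to M$ which is the identity on both factors. Its derivative at $x_0$ is equivariant for the product action. So Corollary \ref{cor:normalform}, followed by the equivariant Darboux theorem on $\Sigma$ and Bochner's theorem on $W$, gives back the equivariant splitting theorem of \cite{mz,fm} for connected groups.
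\end{example}

\section{Maximal compact groups of symmetries}

Let $\cP$ be a closed pseudogroup on a manifold $M$, and let $x_0\in M$. In this section, \emph{germs} are germs at $x_0$ of elements of $\cP$ which fix $x_0$. Smooth families of germs are understood to be represented, locally in the parameters, by elements of $\cP$ with a common domain. A \emph{local action} is an action of a compact connected Lie group on a neighborhood of $x_0$ by elements of $\cP$ which fix $x_0$.

Denote by $\fl\subset\mathfrak{gl}(T_{x_0}M)$ the set of velocities $\frac{d}{dt}\big|_{t=0}d_{x_0}f_t$ of smooth curves of germs with $f_0=\id$. It is a vector space which is invariant under conjugation by the linear parts of germs, so it is a Lie algebra. If $\cP$ consists of the local Poisson diffeomorphisms, then $\fl$ consists of the linear parts of the Poisson vector fields which vanish at $x_0$.

\begin{thm}\label{thm:maximal}
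There is a compact connected Lie group $K$ with an effective local action $\rho$ such that every local action of a group $G$ is conjugate, by an element of $\cP$ fixing $x_0$, to $\rho\circ j$ for some homomorphism $j:G\to K$. Moreover, every semisimple subalgebra of compact type of $\fl$ is the Lie algebra of the linear part of a local action.
\end{thm}

The first property determines $(K,\rho)$ up to conjugation, since two compact connected Lie groups which embed in each other have the same dimension. For finitely determined germs of functions and maps, maximal compact groups of symmetries were obtained by J\"anich \cite{janich} and Wall \cite{wall}. The second assertion is an analog, for the symmetries of an arbitrary structure, of the smooth Levi decomposition of Conn \cite{conn} and Monnier--Zung \cite{monnierzung}.

The group $K$ will be a maximal compact subgroup of a Lie group $L$ with Lie algebra $\fl$. We first lift $K$ to a smooth family of germs, and then correct this family to an action.

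\subsection{Preliminaries: the group $L$} \hfill

Let $\cG$ be the group of end points of isotopies of germs. Let $\tilde L$ be the simply connected Lie group with Lie algebra $\fl$, and $\Lambda$ its representation on $T_{x_0}M$. If $f_t$ is an isotopy of germs, then the logarithmic derivative of $d_{x_0}f_t$ lies in $\fl$. So $d_{x_0}f_t=\Lambda(a_t)$ for a unique smooth path $a_t$ in $\tilde L$ with $a_0=e$. This correspondence respects products.

The points $a_1$ which come from isotopies with $f_1=\id$ form a subgroup $Z$ of the discrete central subgroup $\ker\Lambda$. Put $L=\tilde L/Z$. Then $f_1\mapsto a_1Z$ is a well-defined homomorphism
$$\ell:\cG\to L,\qquad \Lambda(\ell(f))=d_{x_0}f .$$
Its kernel $\cN$ consists of germs tangent to the identity, and it contains every isotopy of such germs. If $\rho'$ is a local action, then the homomorphism $\ell\circ\rho'$ is smooth on one-parameter subgroups, hence smooth.

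Choose curves of germs $f^1_t,\dots,f^m_t$ whose velocities form a basis of $\fl$. The products $f^1_{t_1}\cdots f^m_{t_m}$ define a smooth section of $\ell$ near $e$, which sends $e$ to $\id$. This gives the following lifting property.

\medskip
$(*)$ \emph{If $P$ is compact and $a:P\to L$ is smoothly homotopic to the constant map $e$, then $a=\ell\circ\hat a$ for a smooth family $\hat a:P\to\cG$, which is the identity at the points where the homotopy is stationary.}
\medskip

Indeed, subdividing the homotopy, we write $a$ as a finite product of maps with values near $e$, and we lift each factor by the local section.

\subsection{First step: a smooth section} \hfill

\begin{lemma}\label{lemma:spheres}
For $m\geq0$, every smooth family $\nu:S^m\to\cN$ is smoothly homotopic in $\cN$ to the constant family $\id$.
\end{lemma}

\begin{proof}
For $m=0$ we must join any $f\in\cN$ to the identity in $\cN$. Take an isotopy $f_t$ ending at $f$. Multiplying it by an isotopy which ends at the identity, we may assume that the corresponding path $a_t$ in $\tilde L$ is closed. It is then contractible with fixed ends, so by $(*)$ its projection to $L$ has a lift $\hat a_t$ with $\hat a_0=\hat a_1=\id$. The isotopy $f_t\hat a_t^{-1}$ lies in $\cN$ and ends at $f$.

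Let $m\geq1$. The local diffeomorphisms of $S^m\times M$ which are locally of the form $(y,x)\mapsto(b(y),f_y(x))$, with $f_y\in\cP$, form a closed pseudogroup. It contains the action $\rho_0$ of the connected group $SO(m+1)$ on the first factor, and also the map $\hat\nu(y,x)=(y,\nu_y(x))$. Apply Theorem \ref{thm:local} to $\rho_0$ and $\rho_1=\hat\nu\rho_0\hat\nu^{-1}$ along $S^m\times\{x_0\}$. The resulting isotopy fixes this submanifold pointwise, so it has the form $\Phi(t)(y,x)=(y,\varphi_{t,y}(x))$, where $\varphi_{t,y}\in\cN$. The map $\Phi(1)^{-1}\hat\nu$ commutes with $\rho_0$, which means that $\varphi_{1,y}^{-1}\nu_y$ does not depend on $y$. Thus $\varphi_{t,y}^{-1}\nu_y$ is a homotopy from $\nu$ to a constant family, and we conclude by the case $m=0$.
\end{proof}

\begin{lemma}\label{lemma:section}
For every compact connected subgroup $K\subset L$ there is a smooth family $\sigma:K\to\cG$ with $\ell(\sigma(g))=g$ and $\sigma(e)=\id$.
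\end{lemma}

\begin{proof}
Take a handle decomposition of $K$, and suppose that a section $\sigma$ has been constructed near the union $X$ of the first few handles. Let $B=B^i\times B^{\dim K-i}$ be the next handle. It has a contractible compact neighborhood, so by $(*)$ there is a section $\sigma_B$ near $B$. If $i=0$ there is nothing more to do.

Otherwise $\nu=\sigma_B^{-1}\sigma$ is a family in $\cN$, defined on a neighborhood of $B\cap X=S^{i-1}\times B^{\dim K-i}$ which deformation retracts onto $S^{i-1}$. By Lemma \ref{lemma:spheres}, $\nu$ is homotopic to the constant family $\id$. Running this homotopy along the radial coordinate of $B^i$, we get a family $\nu'$ in $\cN$, defined near $B$, which equals $\nu$ near $B\cap X$ and equals the identity outside a collar. Then $\sigma_B\nu'$ extends $\sigma$ to a neighborhood of $X\cup B$. After the last handle we replace $\sigma$ by $\sigma(e)^{-1}\sigma$.
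\end{proof}

\subsection{Second step: correcting an approximate action} \hfill

In this subsection we return to the setting of Section 2. We follow the averaging scheme for almost homomorphisms of Grove, Karcher and Ruh \cite{gkr} (see also \cite{zung}), with the multiplicative average in place of the center of mass.

\begin{prop}\label{prop:stability}
Assume that $G$ is connected. For every $\eta>0$ there is $\varepsilon>0$ with the following property. If $\sigma(g)=s(g)g$ is a family over $G$ with $s(e)=\id$ and $|s|_r\leq\varepsilon$, then there is an action $\rho(g)=s_\infty(g)g$ with $|s_\infty|_2\leq\eta$ such that:

a) $s_\infty$ takes values in every closed subgroup of $\Diff(M)$ which is normalized by $\rho_0(G)$ and contains the values of $s$.

b) If $\sigma$ belongs to a closed pseudogroup $\cP$ on a $\rho_0$-invariant open set $U$, then $\rho$ belongs to $\cP$ on $U_\eta$.
\end{prop}

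Note that in b) the action $\rho_0$ is not assumed to belong to $\cP$.

\begin{proof}
The error of $\sigma$ is the family over $G\times G$ given by
$$\delta(g,h)=\sigma(gh)\sigma(h)^{-1}\sigma(g)^{-1}=s(gh)\,({}^gs(h))^{-1}s(g)^{-1}.$$
We have $\delta(g,e)=\delta(e,h)=\id$. Assume that $|s|_2\leq\theta$, so that $|\delta|_k\leq C_k|s|_k$, and that $N^D|\delta|_1\leq\theta$. We use the sign $\approx$ as in \eqref{eqn:approx}, with $\delta$ in place of $\gamma$.

Since $G$ is connected, the homotopy $q_t$ of Section 3.2 has $q_0=e$. So $\gamma_g(z,t)=\delta(g,q_t(z))$ is an isotopy over $Q$ depending on $g$. Put
$$\beta(g)=A_N\gamma_g(1),\qquad \sigma'=\beta\sigma,\qquad s'=\beta s .$$
Then $s'(e)=\id$. By Proposition \ref{prop:average}, $|\beta|_k\leq C_kN^D|\delta|_k$, which gives \eqref{eqn:high}, and
$$u_\beta(g)\approx b(g):=\int_Gu_\delta(g,h)\,dh .$$

To obtain \eqref{eqn:low}, define uniformly bounded linear operators $T_g$ on $C^0(M,V)$ by $(T_gu)(\sigma(g)y)=d_y\sigma(g)(\mathrm{pr}_yu(y))$, where $\mathrm{pr}_y:V\to T_yM$ is the orthogonal projection. Since $\sigma$ is bounded in $C^2$, Taylor's formula shows, for any family $f$ with $|f|_1$ small, that
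$$|\sigma(g)f\sigma(g)^{-1}|_1\leq C|f|_1,\qquad \|u_{\sigma(g)f\sigma(g)^{-1}}-T_gu_f\|_0\leq C|f|_0^2 .$$
The definition of $\delta$ gives the identity
$$\delta(gh,h')\,\delta(g,h)=\delta(g,hh')\,\sigma(g)\delta(h,h')\sigma(g)^{-1}.$$
Applying Lemma \ref{lemma:product} and integrating with respect to $h'$, we get
$$b(gh)+u_\delta(g,h)\approx b(g)+T_gb(h).$$
The error of $\sigma'$ is $\delta'(g,h)=\beta(gh)\,\delta(g,h)\,\bigl(\sigma(g)\beta(h)\sigma(g)^{-1}\bigr)^{-1}\beta(g)^{-1}$. Therefore
$$u_{\delta'}(g,h)\approx b(gh)+u_\delta(g,h)-T_gb(h)-b(g)\approx0,$$
which is \eqref{eqn:low}. By Lemma \ref{lemma:convergence}, the iteration of this construction gives families $\sigma_n(g)=s_n(g)g$, with $s_0=s$, which converge to an action $\rho$. Assertion a) is clear from the construction.

Each $\sigma_{n+1}(g)$ is a product of at most $CN_n^D$ maps $\sigma_n(h)^{\pm1}$. This proves b) when $U=M$. Otherwise we control the domains by almost invariant functions. Put $\tau(x)=\dist(x,M\setminus U)$ and $\tau_n(x)=\int_G\tau(\sigma_n(h)x)\,dh$. The function $\tau$ is $1$-Lipschitz and $\rho_0$-invariant, and $\sigma_n(hg)=\delta_n(h,g)\sigma_n(h)\sigma_n(g)$. Hence
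$$|\tau_n\circ\sigma_n(g)-\tau_n|\leq|\delta_n|_0,\quad |\tau_{n+1}-\tau_n|\leq CN_n^D|\delta_n|_0,\quad |\tau_0-\tau|\leq\varepsilon .$$
So if $\sigma_n$ belongs to $\cP$ on $\{\tau_n>a\}$, then $\sigma_{n+1}$ belongs to $\cP$ on $\{\tau_{n+1}>a+CN_n^D|\delta_n|_0\}$. We can start with $a=\varepsilon$. It follows that all the $\sigma_n$ belong to $\cP$ on $\{\tau>2\varepsilon+C\sum N_n^D|\delta_n|_0\}$. We can arrange that this set contains $U_\eta$, and b) follows.
\end{proof}

\subsection{End of the proof} \hfill

Let $K\subset L$ be a compact connected subgroup and $\sigma$ a section as in Lemma \ref{lemma:section}. Identify $(M,x_0)$ locally with $(T_{x_0}M,0)$, by a chart whose derivative is the identity. The action $\Lambda$ of $K$ is orthogonal for some scalar product, so it extends to the sphere $T_{x_0}M\cup\{\infty\}$. The local diffeomorphisms $s(g)=\sigma(g)\Lambda(g)^{-1}$ are tangent to the identity. We rescale them and cut them off as in the proof of Theorem \ref{thm:local}, apply Proposition \ref{prop:stability} on the sphere, and scale back. By a) and b), we obtain a local action $\rho$ of $K$ with linear part $\Lambda$. Since $\ker\Lambda$ is discrete and $K$ is connected, $\ell\circ\rho$ is the inclusion of $K$ in $L$. In particular, $\rho$ is effective.

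By Weyl's theorem, a semisimple subalgebra of compact type generates a compact subgroup of $L$. This proves the second assertion of Theorem \ref{thm:maximal}.

For the first one, let $K$ be a maximal compact subgroup of $L$. By the Cartan--Iwasawa--Malcev theorem \cite[Chapter XV]{hochschild}, $K$ is connected and contains a conjugate of every compact subgroup of $L$. Let $\rho'$ be a local action of a group $G$. By $(*)$, $\ell$ is surjective. So after conjugating $\rho'$ by an element of $\cG$, we may assume that $j=\ell\circ\rho'$ takes values in $K$. The local actions $\rho'$ and $\rho\circ j$ then have the same linear part, and they are conjugate by Theorem \ref{thm:local}. \hfill\qed

\section{Appendix}

Here we prove Theorem \ref{thm:main}\,b). Since $G$ can act through its group of components, we may assume that $G$ is finite, of order $|G|>1$. The example rests on the fact that a finite group has no invariant integer-valued measure of total mass one.

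Let $G$ act on $\bbZ^G$ by the regular representation, let $e_0\in\bbZ^G$ be a basis vector, and let $\Gamma\subset\bbZ^G$ be the lattice of vectors whose coordinates add up to zero. Then $G$ acts isometrically on the flat torus $\bbT=(\Gamma\otimes\bbR)/\Gamma$. Choose a smooth even function $b:\bbR\to[0,1]$, supported in $[-1,1]$, with $b(0)=1$ and $b'(t)\neq0$ for $0<|t|<1$. The function $h(x)=b(2\,\dist(x,0))$ on $\bbT$ is smooth and invariant. Its only critical point with nonzero value is $x=0$.

In $S^1=\bbR/\bbZ$ choose disjoint closed intervals $I_n$, $n\geq1$, which converge to $0$ and do not contain it. Let $z_n$ be the center of $I_n$. Let $b_n$ be a function of the form $b((z-z_n)/\epsilon_n)$ supported in the interior of $I_n$, and $\chi_n$ a smooth function supported in $I_n$ and equal to $1$ on the support of $b_n$. Choose positive multiples $m_n$ of $|G|$ such that $\|\chi_n\|_n\leq2^{-n}m_n$. Then choose distinct numbers $a_n>0$ so small that the series
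$$f(x,z)=\sum_{n\geq1}a_n\,b_n(z)\,h(m_nx)$$
converges in $C^\infty(\bbT\times S^1)$. Put
$$M=\bbT\times S^1\times S^2,\qquad \Pi=f(x,z)\,\Pi_{S^2},$$
where $\Pi_{S^2}$ is the Poisson structure of an area form of total area $1$. Define actions of $G$ by $\rho_0(g)(x,z,y)=(gx,z,y)$ and
\begin{equation}\label{eqn:example}
\rho_n(g)(x,z,y)=\Bigl(gx+\frac{\chi_n(z)}{m_n}(ge_0-e_0),\,z,\,y\Bigr).
\end{equation}
We have $\rho_n\to\rho_0$ in the $C^\infty$ topology. Since $ge_0-e_0\in\Gamma$, these actions preserve $f$, and hence $\Pi$.

The function $f$ is determined by $\Pi$: it vanishes where $\Pi$ does, and elsewhere it is the inverse of the area of the symplectic leaf. So every Poisson diffeomorphism preserves $f$, and hence the set of critical points of $f$ with value $a_n$, which is
$$Y_n=\{x\in\bbT:m_nx=0\}\times\{z_n\}\times S^2 .$$
The action $\rho_0$ has fixed points in $Y_n$, namely those with $x=0$. Suppose that $\rho_n$ had one, with $x=v/m_n$ and $v\in\Gamma$. Then $g(v+e_0)-(v+e_0)\in m_n\Gamma$ for all $g$. So the $|G|$ coordinates of $v+e_0$ would be congruent to each other modulo $|G|$, and their sum would be divisible by $|G|$. But this sum is $1$. Hence no Poisson diffeomorphism conjugates $\rho_n$ to $\rho_0$. \hfill\qed

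\begin{remark}
Replacing $\chi_n/m_n$ by $\sum_n\chi_n/m_n$ in \eqref{eqn:example}, we get a Poisson action which agrees with $\rho_0$ to infinite order along $S=\{z=0\}$ and has no fixed point in any $Y_n$. So connectedness cannot be dropped from Theorem \ref{thm:local} or Corollary \ref{cor:normalform} either.
\end{remark}

\end{document}
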